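\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\rad}{rad}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{Regular Algebras of Dimension Four with a Torus Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artin-Schelter regular algebras are conjectured to be noetherian domains. We prove the conjecture in global dimension four for all algebras, generated in degree one, on which a torus acts by graded automorphisms that are not all scalar. No chain condition is assumed, and neither is the absence of zero divisors. These algebras are also Auslander regular and Cohen-Macaulay.
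\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Regular algebras were defined by Artin and Schelter \cite{AS} through three conditions on homology and growth. One expects these conditions to force the ring-theoretic behavior of a polynomial ring: a regular algebra should be a noetherian domain whose Gelfand-Kirillov dimension equals its global dimension. In dimension three this follows from the classification \cite{ATV1,ATV2,St1,St2}. In dimension four no classification is available.

Much of what is known in dimension four concerns algebras with a second grading. J.~J. Zhang and J. Zhang introduced double Ore extensions in order to construct such algebras, and asked whether the construction preserves domains, noetherian rings and the Auslander and Cohen-Macaulay properties \cite[Questions 4.11--4.13]{ZZ1}. Their sequel \cite{ZZ2} treats $\mathbb Z^2$-graded regular algebras with four generators. Two generators are treated by Lu, Palmieri, Wu and Zhang \cite{LPWZ}, and three by Rogalski and Zhang \cite{RZ}. The outcome \cite[Corollary 0.3]{RZ} is that a \emph{noetherian} regular algebra of dimension four, generated by $A_1=A_{1,0}\oplus A_{0,1}$ with both summands nonzero, is Auslander regular and Cohen-Macaulay. More recently Ingalls \cite{In} classified by computer the four-generator Koszul regular \emph{domains} whose Nakayama automorphism has distinct eigenvalues, and proved that the general member of most of his families is noetherian.

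Each of these classifications starts by assuming part of the conjecture. We remove that assumption, and we allow any number of homogeneous components in degree one. The base field is algebraically closed of characteristic zero.

\begin{theorem}\label{thm:main}
Let $A$ be an Artin-Schelter regular algebra of global dimension four, generated in degree one. Suppose the grading of $A$ refines to a $\mathbb Z^2$-grading in which $A_1$ has at least two nonzero components. Then $A$ is a noetherian domain with $\GKdim A=4$, and it is Auslander regular and Cohen-Macaulay.
\end{theorem}

Equivalently, the hypothesis says that the graded automorphism group contains a torus that is not scalar on $A_1$. The proof also shows how these algebras are built from smaller ones.

\begin{theorem}\label{thm:structure}
Let $A$ be as in Theorem \ref{thm:main}. Then one of the following holds.
\begin{enumerate}
\item $A$ is a trimmed double extension of a regular algebra of dimension two.
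\item The powers of some $x\in A_1$ form an Ore set of non-zero-divisors, and $A[x^{-1}]=R[x^{\pm1};\sigma]$ with $R$ regular of dimension three.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:nak}
Let $A$ be regular of dimension four and generated in degree one. If the ratio of two eigenvalues of its Nakayama automorphism on $A_1$ is not a root of unity, then the conclusions of Theorem \ref{thm:main} hold.
\end{corollary}

The main difficulty is to exclude degenerate relations, such as $vu=0$, when $A$ is not known to be a domain. Such a relation produces extensions between the trivial module and a one-parameter family of one-dimensional modules. In dimension four, duality and polynomial growth forbid extensions in both directions (Proposition \ref{prop:links}), while the second grading forbids extensions in just one direction. This allows us to invert a generator and use what is known in dimension three.

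We do not prove the conjecture for all regular algebras of dimension four. For algebras with no torus beyond the scalars, our only result is Proposition \ref{prop:links}.

The paper is organized as follows. Section 1 determines the possible Hilbert series. Section 2 studies extensions of one-dimensional modules, and Section 3 constructs the localization. In Section 4 we find monomial bases and prove that $A$ is a domain. Section 5 obtains the other properties by reduction modulo $p$, a device used in \cite{ATV1}, and Section 6 assembles the proofs. In two families of cases we quote \cite{ZZ2} and \cite{RZ} for the last step, after verifying their hypotheses.

\section{Definitions and Hilbert series}

The base field $k$ is algebraically closed of characteristic zero, except in Lemma \ref{lem:ci}. Modules are right modules unless stated otherwise. A connected graded algebra $A$ is \emph{regular of dimension $d$} if it has global dimension $d$ and polynomial growth, and $\bigoplus_i\Ext^i_A(k,A)$ is one-dimensional and lies in cohomological degree $d$, on both sides.

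Write $j(M)=\min\{i\mid \Ext^i_A(M,A)\ne0\}$. A noetherian algebra satisfies the \emph{Auslander condition} if $j(N)\ge i$ for every submodule $N\subseteq\Ext^i_A(M,A)$ and every finitely generated $M$. It is \emph{Cohen-Macaulay} if $j(M)+\GKdim M=\GKdim A$ for every such $M\neq0$. For connected graded algebras it is enough to test graded modules \cite{Le}.

The next two facts hold for any regular algebra $A$ of dimension four, with no chain condition.
\begin{enumerate}
\item[(F1)] The spaces $E_i=\Tor_i^A(k,k)$ are finite dimensional, and the dual of the minimal resolution of $k$ is a minimal resolution of a shift of $k$ on the other side \cite[Proposition 3.1]{SZ}. The algebra $\Ext_A^*(k,k)$ is Frobenius \cite[Theorem 1.9]{LPWZ}.
\item[(F2)] The bimodule $A$ has a resolution with terms $A\otimes E_i\otimes A$, and $A$ is skew Calabi-Yau \cite[Lemma 1.2]{RRZ}. So there is an automorphism $\nu$, preserving every refinement of the grading, such that
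$$\Ext^i_A(S,T)\cong\Ext^{4-i}_A(T,S^\nu)^*$$
for finite dimensional $S$ and $T$. Moreover $\Ext^i_A(S,A)$ is zero for $i\ne4$ and is dual to $S^\nu$ for $i=4$.
\end{enumerate}
We also need the theory in dimension three.
\begin{enumerate}
\item[(F3)] A regular algebra $R$ of dimension three, with generators of any degrees, is a noetherian domain of GK-dimension three \cite{ATV1,ATV2,St1,St2}. Suppose $R$ is generated in degree one. Then it is Auslander regular and Cohen-Macaulay \cite{Le}, and it is nondegenerate, which is an open condition equivalent to regularity for standard algebras \cite[Theorem 1]{ATV1}. When $\dim R_1=3$, nondegeneracy says that for each two-dimensional $Y\subset R_1$ the kernel of $R_1\otimes Y\to R_2$ has dimension at most one.
\end{enumerate}

\begin{convention}\label{conv}
In the rest of the paper $A$ is as in Theorem \ref{thm:main}, unless stated otherwise. Write $A=\bigoplus A_{n,m}$, where $n$ is the degree and $m$ the \emph{weight}. We may assume that the weights in $A_1$ range from $0$ to $\mu>0$. Put $A^{(m)}=\bigoplus_nA_{n,m}$. The \emph{bottom face} is $B=A^{(0)}$ and the \emph{top face} is $B'=\bigoplus_nA_{n,\mu n}$. Replacing $m$ by $\mu n-m$ interchanges them, so each statement about one face has a version for the other.
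\end{convention}

The face $B$ is a retract of $A$, and $\Tor^B(k,k)$ is the weight zero part of $\Tor^A(k,k)$. So $B$ has finite global dimension. In particular $B=k[x]$ if $A_{1,0}=kx$. The bigraded Hilbert series of $A$ is $1/p(t,s)$, where $p$ is the Euler characteristic of the spaces $E_i$, with $t$ recording degree and $s$ weight.

\begin{lemma}\label{lem:factor}
The polynomial $p(t,s)$ is a product of cyclotomic polynomials evaluated at monomials $t^as^b$ with $a>0$ and $b\ge0$. The factors with $b=0$ multiply to $1/H_B(t)$.
\end{lemma}

\begin{proof}
By polynomial growth, $p$ has no zero with $|t|<1$ and $|s|=1$. Since $p(0,s)=1$, Jensen's formula shows that $p$ has Mahler measure one. By Boyd's theorem \cite{Bo}, an integer polynomial of Mahler measure one is, up to a sign and a monomial, a product of cyclotomic polynomials in Laurent monomials. The restrictions on $a$ and $b$ follow from the Newton polygon of $p$. Finally $p(t,0)=1/H_B(t)$.
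\end{proof}

The numerical part of the next lemma follows \cite[Proposition 1.4]{LPWZ}, where $A$ is a domain.

\begin{lemma}\label{lem:types}
Let $A$ have $g$ generators, of weights $m_1,\dots,m_g$. Then $g\le4$.
\begin{enumerate}
\item If $g=4$, then $A$ is Koszul and $p=\prod_i(1-ts^{m_i})$. The six relations have weights $m_i+m_j$, $i<j$.
\item If $g=3$ and $\GKdim A\ge4$, then after renumbering
$$p=(1-t^2s^{m_1+m_2})\textstyle\prod_i(1-ts^{m_i}).$$
There are two quadratic relations, of weights $m_1+m_3$ and $m_2+m_3$, and two cubic relations, of weights $2m_1+m_2$ and $m_1+2m_2$.
\item If $g=2$ and $\GKdim A\ge4$, the generators can be named $x,y$ so that the relations have the multidegrees of $x^3y$ and $xy^2$. With $X,Y$ recording the degrees in $x,y$,
$$p=(1-X)(1-Y)(1-XY)(1-X^2Y).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=2a$ be the degree of $E_4$. Since $A$ is infinite dimensional of polynomial growth, $p(1,1)=0$, so there are $2g-2$ relations. By (F1) their degrees $r_i$ are symmetric about $a$ and lie in $[2,\ell-2]$. The even function $e^{-az}p(e^z,1)$ vanishes at $0$ and is positive for $z<0$. Hence its second derivative at $0$ is nonnegative:
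$$2a^2-2g(a-1)^2+\textstyle\sum_i(a-r_i)^2\ge0,$$
with equality when $\GKdim A\geq 4$. From $|a-r_i|\le a-2$ we get $g\le2+2/(\ell-3)$. So $g\le4$, and $g=4$ forces $\ell=4$. If $g=3$, then $\ell\le5$, and equality above excludes $\ell=4$. If $g=2$, equality reads $(\ell-4)^2-(\ell-2r_1)^2=8$, so $\ell=7$ and the $r_i$ are $3$ and $4$. In each case different $E_i$ occupy different degrees, so $p$ determines their weights.

If $g=4$, then $p(t,1)=(1-t)^4$, and Lemma \ref{lem:factor} gives (1). If $g=3$, then $p(t,1)=(1-t)^4(1+t)$. A factor $1+ts^m$ of $p$ must be accompanied by $1-ts^m$, by the sign of the linear term. So $p=(1-t^2s^e)\prod_i(1-ts^{m_i})$ for some $e$. The coefficient of $t^2$ is nonnegative, so $e$ is a sum $m_i+m_j$ with $i\ne j$. This gives (2).

If $g=2$, both faces are polynomial rings in one variable. So $p$ is divisible by $1-X$ and by $1-Y$. Let the relations have $y$-degrees $c$ and $L-c$, where $L$ is the $y$-degree of $E_4$. Setting $X=1$ gives $Y^c+Y^{L-c}=Y+Y^{L-1}$. Thus one relation is linear in $y$. Likewise one is linear in $x$, necessarily the other one, and (3) follows.
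\end{proof}

\section{Extensions of one-dimensional modules}

We begin with the Golod-Shafarevich inequality \cite{GS}, in the form needed here.

\begin{lemma}\label{lem:GS}
Let $\Gamma$ be the completed path algebra of a finite quiver, modulo relations that are combinations of paths of length at least two. Suppose exactly $a>2$ arrows and at most $b$ relations start at each vertex, and $a^2\ge4b$. Then $d_n=\dim\Gamma/\rad^n\Gamma$ grows exponentially.
\end{lemma}

\begin{proof}
The presentation of $\rad\Gamma$ by arrows and relations gives $d_n\ge ad_{n-1}-bd_{n-2}$. By induction $d_n\ge(a/2)d_{n-1}$.
\end{proof}

By a \emph{line} we mean a graded surjection $A\to k[u]$, with $\deg u=1$, whose kernel is stable under $\nu$. A line gives modules $S_\lambda=k[u]/(u-\lambda)$ for $\lambda\in k$, with $S_0=k$. The next result does not use the second grading.

\begin{proposition}\label{prop:links}
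Let $A$ be any regular algebra of dimension four, and fix a line.
\begin{enumerate}
\item For general $(\lambda,\lambda')\in k^2$, we have $\Ext^i_A(S_\lambda,S_{\lambda'})=0$ for all $i$.
\item Either $\Ext^1_A(S_\lambda,k)=0$ for all $\lambda\ne0$, or $\Ext^1_A(k,S_\lambda)=0$ for all $\lambda\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The groups $\Ext^i_A(S_\lambda,S_{\lambda'})$ are the cohomology of a complex with terms $E_i^*$, whose differentials are polynomial in $\lambda$ and $\lambda'$. Its Euler characteristic is zero. Put $c=\dim E_2$.

Choose finitely many of the $S_\lambda$. Let $J$ be their common annihilator and $\Gamma=\varprojlim A/J^n$. Then $\Gamma$ is the completed path algebra of their $\Ext^1$-quiver modulo relations. The number of relations between two vertices is the dimension of $\Ext^2$ in the category of finite length $\Gamma$-modules. This category is closed under extensions of $A$-modules, so that group embeds in $\Ext^2_A$, which has dimension at most $c$. Since $J$ has finite codimension, it is a finitely generated right ideal. Hence $A/J^n$ is spanned by elements of degree at most a constant times $n$, and $\Gamma$ has polynomial growth.

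(1) Suppose $\Ext^1_A(S_\lambda,S_{\lambda'})\ne0$ for general pairs. Choose $N$ general scalars. Keep one arrow $i\to j$ for each $i\ne j$ and kill all other arrows. Lemma \ref{lem:GS} applies with $a=N-1$ and $b=cN$ when $N$ is large, a contradiction. So $\Hom$ and $\Ext^1$ vanish for general pairs. By (F2) so do $\Ext^3$ and $\Ext^4$, and then so does $\Ext^2$, by the Euler characteristic.

(2) Because $A$ is graded, the vanishing of either group does not depend on $\lambda\ne0$. Suppose both are nonzero. Take the module $k$ as vertex $0$, together with $N$ general modules on the line. Keep one arrow $a_i\colon0\to i$ and one arrow $b_i\colon i\to0$ for each $i$, and kill the others. By (1) there are no relations from $i$ to $j$ for distinct $i,j\geq1$.

The corner algebra at vertex $0$ is therefore generated by the $N$ loops $a_ib_i$, with the following relations. There are at most $c$ relations from $0$ to $0$. The others have the form $\rho b_i$, $a_i\rho$ or $a_i\rho b_i$, where $\rho$ is a relation from $0$ to $i$, from $i$ to $0$, or from $i$ to $i$. There are at most $3cN$ of these, and they have order at least two in the loops. Kill a $c$-dimensional space of generators containing the linear parts of the first $c$ relations. Lemma \ref{lem:GS} now applies with $a=N-c$ and $b=3cN+c$, again a contradiction.
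\end{proof}

\begin{proposition}\label{prop:22}
If $\dim A_{1,0}\ge2$ and $\dim A_{1,\mu}\ge2$, then $A$ is a trimmed double extension of a regular algebra of dimension two.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:types}, $A$ is Koszul and $A_1=V\oplus W$, where $V=A_{1,0}$ and $W=A_{1,\mu}$ have dimension two. There is one relation $r\in V\otimes V$, one relation $r'\in W\otimes W$, and four mixed relations. We compute in the Frobenius algebra $A^!$, where the four-dimensional mixed part of $A^!_2$ is paired perfectly with itself. Let $\omega$ span $V^*V^*$. Then $\omega W^*W^*\ne0$, so $W^*\omega W^*\ne0$, since the Frobenius form is symmetric up to a bigraded automorphism.

Suppose $r$ has rank one. It is not a square, because $B$ has finite global dimension. So $r=vu$ for a basis $u,v$ of $V$. With $\xi_u,\xi_v$ the dual basis,
$$\xi_uV^*=0,\qquad V^*\xi_v=0.$$
The quotients $k[u]$ and $k[v]$ of $B$ are lines. For the line dual to $\xi\in A_1^*$, the two groups in Proposition \ref{prop:links}(2) are
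$$\{\eta\in A_1^*\mid\xi\eta=0\}/k\xi\qquad\text{and}\qquad\{\eta\in A_1^*\mid\eta\xi=0\}/k\xi .$$
Since $\xi_u\xi_v=0$, that proposition shows that $W^*\xi_u$ and $\xi_vW^*$ both have dimension two. Now $W^*\xi_u\cdot V^*W^*=0$, so $\dim V^*W^*\le2$ and hence $V^*W^*=\xi_vW^*$. But then $W^*\omega W^*=W^*V^*\xi_vW^*=0$, a contradiction.

Thus $r$, and likewise $r'$, has rank two, and both faces are regular of dimension two. The product pairing between $W^*\otimes V^*$ and $V^*\otimes W^*$ is $r\otimes r'$ up to an automorphism, so it is perfect. Hence both spaces map bijectively onto the mixed part of $A^!_2$. Dually, the mixed relations project bijectively onto $V\otimes W$ and onto $W\otimes V$. So $A=BB'=B'B$, and by Hilbert series $A\cong B\otimes B'\cong B'\otimes B$. In a suitable basis $r'=y_2y_1-p_{12}y_1y_2-p_{11}y_1^2$ with $p_{12}\ne0$. These are the conditions of \cite[Definition 1.3]{ZZ1}, with zero derivation and zero tail.
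\end{proof}

\section{Inverting a generator}

In this section $A_{1,0}=kx$. Thus $B=k[x]$, and $A\to B$ is a line. By Lemma \ref{lem:factor},
$$p(t,s)=(1-t)q(t,s),\qquad q(t,0)=1 .$$
Consequently $\dim A_{n,m}$ is bounded in $n$ for each $m$. Put $F=k[x^{\pm1}]$.

\begin{proposition}\label{prop:ore}
\leavevmode
\begin{enumerate}
\item For $\lambda\neq0$, we have $\Tor^A_*(S_\lambda,k)=0$ and $\Tor^A_*(k,S_\lambda)=0$.
\item The powers of $x$ form a left and right denominator set. The localization is $A_x=R[x^{\pm1};\sigma]$, where $R$ is its part of degree zero and $\sigma(r)=x^{-1}rx$.
\item Graded by weight, $R$ is regular of dimension three with $H_R(s)=1/q(1,s)$.
\item $A_x$ is a domain, and $\GKdim A=4$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1,2) The module $\Tor_i^A(F,k)$ is a finitely generated graded $F$-module. So it is free, and it specializes to $\Tor_i^A(S_\lambda,k)$. By Proposition \ref{prop:links}(2), after passing to the opposite algebra if necessary, we may assume $\Tor_1^A(F,k)=0$.

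Let $U=F\otimes_BA$. This is a direct limit of free right $A$-modules, and $U\otimes_Ak=0$. Each weight space $U^{(m)}$ is a graded left $F$-module of finite rank. If $K=\bigoplus_{m>0}U^{(m)}$, then $U/K=F$, so $K\otimes_Ak=\Tor_1^A(F,k)=0$. That is, for $m>0$,
$$U^{(m)}=U^{(m)}x+\sum_{0<i<m}U^{(i)}A^{(m-i)} .$$
We show by induction on $m$ that right multiplication by $x$ is bijective on $U^{(m)}$. For $0<i<m$, the space $U^{(i)}A^{(m-i)}$ is an image of
$$U^{(i)}\otimes_BA^{(m-i)}=U^{(i)}\otimes_FU^{(m-i)},$$
on which $x$ acts bijectively on the right. Hence $U^{(m)}=U^{(m)}x$. As the rank is finite, the claim follows.

Thus the weight filtration of the right module $U$ has factors that are sums of shifts of $F$. The factor of weight zero is $F$, and the others are shifted by positive weights. So in the least weight where $\Tor_*^A(F,k)$ is nonzero, it agrees with $\Tor_*^A(U,k)=0$. Therefore $\Tor_*^A(F,k)=0$. By (F2) also $\Tor^A_*(k,F)=0$, which proves (1).

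The argument now applies on the other side as well, and gives
$$F\otimes_BA=F\otimes_BA\otimes_BF=A\otimes_BF .$$
This is a ring under $U\otimes_FU=U\otimes_BA\to U$, and it is both the left and the right ring of fractions of $A$. Since $x$ is a unit of degree one, (2) follows.

(3) The complex $B\otimes E_\bullet\otimes B$ computes $\Tor^A(B,B)$. It is a finite complex of free graded modules over $B\otimes B$, a polynomial ring in two variables. By (1), its homology is supported on a finite union of lines through the origin, none of which is a coordinate axis. So in each weight the Hilbert function of the homology is eventually constant, and it is unchanged in large degrees by inverting both variables. After this inversion the homology is $\Tor^A(F,F)=\Tor^{A_x}(F,F)$, whose part of degree zero is $\Tor^R(k,k)$. The complex has Euler characteristic $p/(1-t)^2=q/(1-t)$. Hence $\Tor^R(k,k)$ is finite dimensional with Euler characteristic $q(1,s)$. So $R$ has finite global dimension and $H_R=1/q(1,s)$, which has polynomial growth.

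The space $\Ext^i_{A_x}(F,A_x)$ is graded, with degree zero part $\Ext^i_R(k,R)$, and left multiplication by $x$ on $F$ induces an isomorphism of degree one on it. The sequence $0\to F\xrightarrow{x-1}F\to S_1\to0$ therefore gives
$$\Ext^i_R(k,R)\cong\Ext^{i+1}_{A_x}(S_1,A_x)\cong A_x\otimes_A\Ext_A^{i+1}(S_1,A).$$
By (F2) this is one-dimensional for $i=3$ and zero otherwise. The same holds on the left, proving (3).

(4) By (F3), $R$ is a domain and $q(1,s)$ vanishes to order three at $s=1$. By Lemma \ref{lem:factor}, $q(t,1)$ vanishes to the same order at $t=1$.
\end{proof}

We have not yet shown that $A\to A_x$ is injective. Its kernel consists of the elements killed on the left by a power of $x$. Note that a presentation of $A$ gives one of $R$: the generators are the $\sigma$-translates of the elements $x^{-1}z$, for generators $z$ of positive weight, and the relations are the $\sigma$-translates of those of $A$.

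\begin{corollary}\label{cor:coeff}
Let $z_1,\dots,z_n$ be a basis of $A_{1,m}$, where $m>0$, and consider the minimal relations of weight $m$.
\begin{enumerate}
\item The matrix of their coefficients at the words $x\cdots xz_i$ has rank $n$. So does the matrix of their coefficients at the words $z_ix\cdots x$.
\item If there are exactly $n$ such relations, then $A_{1,m}$ embeds in $A_x$. If also $m$ is the least positive weight, then $A^{(m)}$ embeds in $A_x$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $N$ be the weight $m$ part of $\Tor_1^A(B,B)$. It is the quotient of $A^{(m)}$ by products of elements of smaller positive weights. It is presented over $B\otimes B$ by the $z_i$ and the terms $x^az_ix^b$ of these relations. Its support meets the axes only at the origin, which is (1). In (2) the presentation matrix is square with nonzero determinant, so $N$ has no submodule of finite length. Hence $x$ acts injectively on $N$.
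\end{proof}

\section{Monomial bases}

We keep the assumption $A_{1,0}=kx$. By Proposition \ref{prop:ore}(4), all of Lemma \ref{lem:types} is available. When $A_{1,\mu}=ky$, Section 3 applies to $y$ as well.

\begin{definition}\label{def:straight}
Suppose $A_{1,\mu}=ky$. We call $A$ \emph{straight} if it has a finitely presented graded form $A_D$, containing $x$ and $y$, over a finitely generated subring $D\subset k$, with the following property. For every homomorphism from $D$ to a field $\kappa$, the Hilbert series of $A_\kappa/(xA_\kappa+A_\kappa y)$ is coefficientwise at most $(1-t)^2H_A(t)$.
\end{definition}

In this situation the elements $x^awy^b$ span $A_\kappa$, where $w$ runs over a lift of a basis of that quotient. Since $H_{A_\kappa}\ge H_A$, they form a basis, and $H_{A_\kappa}=H_A$. Taking $\kappa=k$ shows that $A$ embeds in $A_x$ and in $A_y$. So a straight algebra is a domain.

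We order the generators by increasing weight, and words of equal degree lexicographically from the left. To prove straightness it suffices to give finitely many relations such that the words avoiding their leading words are the words $x^awy^b$, with $w$ in a fixed set, and are counted by $H_A$. For domains, bases of this shape appear in \cite{LPWZ,RZ}.

\begin{lemma}\label{lem:oreext}
Suppose $A_1=kx\oplus U$ with $U=A_{1,\mu}$, and there are $\dim U$ quadratic relations of weight $\mu$. Then $A=B'[x;\sigma^{-1}]$ with $B'$ regular of dimension three.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:types}, these are all the relations of weight $\mu$, and $H_A=H_{B'}/(1-t)$. Corollary \ref{cor:coeff} gives $xU=Ux$. So $A=\bigoplus_ax^aB'$ and $A$ embeds in $A_x$. The algebra $B'$ is a graded twist of $R$.
\end{proof}

\begin{proposition}\label{prop:four}
If $A$ has four generators, then $A$ is straight, or an Ore extension as in Lemma \ref{lem:oreext}, or a double extension of a regular algebra of dimension two.
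\end{proposition}

\begin{proof}
Let the generators be $x,u,v,y$, with weights $0<m_u\le m_v\le m_y$. If $m_u=m_y$, Lemma \ref{lem:oreext} applies. By Corollary \ref{cor:coeff}(2), the weight spaces of $A_1$ containing $u$ and $v$ embed in the domain $A_x$. So no product of two nonzero elements of these weight spaces is a relation.

\emph{Case 1: $m_u<m_v=m_y$.} Put $Y=kv+ky$. By Corollary \ref{cor:coeff}(1), $ux$ is a nonzero multiple of $xu$, and $Yx+ku^2=xY+ku^2$. By the preceding remark, the two relations of weight $m_u+m_y$ give $uY=Yu$, and the relation in $Y\otimes Y$ has rank two. Comparing Hilbert series, $A$ is a double extension of the quantum plane generated by $x$ and $u$.

\emph{Case 2: $m_v<m_y$.} Apply Corollary \ref{cor:coeff}(1) to $x$ and to $y$. We obtain relations with leading words $ux$, $vx$, $yu$, $yv$ and $yx$. The sixth relation has weight $m_u+m_v$. It may be written $f=c\,xy$, where $f$ involves only $u$ and $v$, and $c=0$ unless $m_y=m_u+m_v$. If its leading word is $vu$, the words $x^au^bv^{b'}y^d$ span $A$, and $A$ is straight.

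If $c=0$, then $f$ has rank two. So its leading word is $vu$, after a change of basis when $m_u=m_v$. We may therefore assume that the two relations of weight $m_y$ are
$$xy=f,\qquad yx=g,$$
with $f$ and $g$ involving only $u$ and $v$. Then $y=x^{-1}f$ in $A_x$, so $R$ is generated by $\bar u=x^{-1}u$ and $\bar v=x^{-1}v$. Its Hilbert series is $1/(1-s^{m_u})(1-s^{m_v})(1-s^{m_y})$. Being regular of dimension three, it has exactly two minimal relations, of weights $2m_u+m_v$ and $m_u+2m_v$. In particular it has none of weight $m_y$.

We have $f\ne0$. Otherwise $y$ maps to zero, and the only relations of $A$ that could give relations of $R$ are $g=0$ and $v^2=0$. The first has weight $m_y$, and the second is impossible in $A_x$.

Suppose $m_u<m_v$ and $f$ is a multiple of $uv$. The relation of weight $m_v+m_y$ is $yv=\beta vy$ with $\beta\ne0$. Substituting for $y$ and cancelling $v$ in $A_x$ gives $\sigma(\bar u)\bar v=\beta\bar v\bar u$. Since $\sigma(\bar u)\in k\bar u$, this is a relation of $R$ of weight $m_y$, a contradiction. So when $m_u<m_v$, the leading word of $f$ is $vu$ and $A$ is straight.

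Finally suppose $m_u=m_v$, and put $U=ku+kv$. There are linear automorphisms $\sigma,\tau$ of $U$ with $zx=x\sigma(z)$ and $zy=y\tau(z)$ for $z\in U$. The subalgebra $R'$ of $A_x$ generated by $U$ is a graded twist of $R$. So it is regular, with a two-dimensional space $L$ of cubic relations. As $R'$ has no quadratic relation, $g=\sigma(f)$ in $U\otimes U$. The space $L$ is spanned by the $\sigma$-translates of
$$L_1=\{zf-f\,\tau\sigma(z)\mid z\in U\}.$$
Since $\dim L=2$, we have $L=L_1+\sigma L_1$. Now $\sigma L_1=\{zg-g\,\sigma\tau(z)\mid z\in U\}$. Both $L_1$ and $\sigma L_1$ vanish in $A$, as one sees by moving $z$ past $xy$ and past $yx$. Choose $D$ so that these identities hold over $D$ and so that, by (F3), every $R'_\kappa$ is a regular domain in which $f\ne0$. Then $A_\kappa/(xA_\kappa+A_\kappa y)$ is a quotient of $R'_\kappa/fR'_\kappa$, whose Hilbert series is $(1-t)^{-2}$. So $A$ is straight.
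\end{proof}

\begin{proposition}\label{prop:three}
Suppose $A$ has three generators. If $A_1$ has two weights, then $A$ is a domain. If it has three weights, then $A$ is straight.
\end{proposition}

\begin{proof}
\emph{Two weights.} Write $A_1=kx\oplus Y$, and rescale so that $Y$ has weight one. If Lemma \ref{lem:oreext} does not apply, then $p=(1-t)(1-ts)^2(1-t^2s)$. So $H_R=(1-s)^{-3}$, and $A^{(1)}$ embeds in $A_x$ by Corollary \ref{cor:coeff}(2). The spaces $A_{2,1}$ and $A_{3,1}$ have dimension three, and $A_{3,2}$ has dimension five. Choose $w$ with $A_{2,1}=xY\oplus kw$. The image of $A_{2,1}$ in $A_x$ is $x^2R_1$, so the image of $A_{2,1}Y$ is $x^3R_1(x^{-1}Y)$. By (F3) this has dimension at least five. Hence $A_{3,2}=A_{2,1}Y$, and we obtain
$$Yx\subseteq xY+kw,\qquad wx\in x^2Y+kxw,\qquad Yw\subseteq xY^2+wY .$$
These rules decrease words in the lexicographic order with $x<w<Y$. So $A=\sum x^aw^bB'$. By Hilbert series the sum is direct and each summand is a copy of $B'$. Thus $A$ embeds in $A_x$.

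\emph{Three weights.} Let the generators be $x,u,y$, with $0<m_u<m_y$. After reversing the weights if necessary, the factor of $p$ involving $t^2$ is $1-t^2s^{m_y}$ or $1-t^2s^{m_u}$.

In the first case, Corollary \ref{cor:coeff}(1), for $x$ and for $y$, gives relations with leading words $ux$, $yu$, $yxx$ and $yyx$. The two quadratic relations say that $u$ commutes with $x$ and with $y$ up to nonzero scalars. So $yxu$ is a multiple of $uyx$. The words avoiding these five leading words are $x^au^b(yx)^cy^d$, and $A$ is straight.

In the second case, Corollary \ref{cor:coeff}(1) for $y$ gives leading words $yx$ and $yu$, and for $x$ it gives $uxx$. Modulo these, the remaining relation has the form
$$\alpha\,uux+\beta\,uxu+\gamma\,xuu+\delta\,xxy,$$
where $\delta=0$ unless $m_y=2m_u$. If $\alpha\ne0$, the words $x^a(ux)^bu^cy^d$ span, and $A$ is straight. If $\alpha=0$ and $\beta\ne0$, the words $x^au^cy^d$ and $x^au^cxy^d$ span, contrary to $\GKdim A=4$.

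Suppose $\alpha=\beta=0$. Since $u\ne0$ in the domain $A_x$, we have $\delta\ne0$, and $y=\varepsilon x^{-1}u^2$ in $A_x$ for some scalar $\varepsilon$. So $R$ is generated by the independent elements $\bar u=x^{-1}u$ and $\sigma(\bar u)$. By its Hilbert series it has no quadratic relation in them. In particular $u^2$ and $x^{-1}u^2x$ are independent in $A_x$. Substituting for $y$ in the relation $yx=\beta'xy+\gamma'u^2$ now gives $\varepsilon=\gamma'=0$. Then $R$ is free on two generators, which is absurd.
\end{proof}

\begin{proposition}\label{prop:two}
If $A$ has two generators, then $A$ is straight.
\end{proposition}

\begin{proof}
Name the generators as in Lemma \ref{lem:types}(3), with $y$ of weight one. Corollary \ref{cor:coeff}(1) gives the leading words $yxxx$ and $yyx$. Also $H_R=(1-s)^{-3}$. Put $y_i=\sigma^i(x^{-1}y)$. Any three consecutive $y_i$ form a basis of $R_1$, and in $A_x$
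$$x^ayx^byx^c=x^{a+b+c+2}\,y_{b+c+1}\,y_c .$$
The five words with $a+b+c=2$ and $c\le1$ give five independent tensors in $R_1\otimes(ky_0+ky_1)$. By (F3) their images in $R_2$ span a space of dimension at least four. The component of $A$ of multidegree $x^2y^2$ has dimension four, so it embeds in $A_x$.

In multidegree $x^3y^2$, the component of $A$ has dimension five, and six words avoid $yxxx$ and $yyx$. Four of them begin with $x$, and these are independent by the previous paragraph. So there is a relation whose leading word is one of the other two, $yxyxx$ or $yxxyx$. In the latter case $A$ is spanned by the words $x^a(yx)^c(yxx)^by^d$ with $b\le1$, contrary to $\GKdim A=4$. So the leading word is $yxyxx$. The words $x^a(yxx)^b(yx)^cy^d$ span, and $A$ is straight.
\end{proof}

\section{Reduction modulo $p$}

In the following lemma the base field is arbitrary and no second grading is needed.

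\begin{lemma}\label{lem:ci}
Let $A$ be regular of dimension four with $\GKdim A=4$. If $A$ has a regular sequence $z_1,z_2$ of homogeneous central elements of positive degree, then $A$ is noetherian, Auslander regular and Cohen-Macaulay.
\end{lemma}

\begin{proof}
Put $C=A/(z_1,z_2)$ and $\fm=A_{\ge1}$, and write $M^i=\Ext^i_C(M,C)$. By (F1), local duality \cite[Theorem 5.1]{VdB} holds over $A$. Together with Rees' lemma it gives, up to a shift,
$$H^i_\fm(M)^*\cong\Ext^{4-i}_A(M,A)\cong M^{2-i}$$
for every graded $C$-module $M$. In particular $M^i=0$ for $i>2$.

Let $M$ be finitely presented. Then $M^0$ and $M^1$ are bounded below, so all the local cohomology of $\bar M=M/H^0_\fm(M)$ is bounded above. Hence $\Ext^*_A(k,\bar M)$ is bounded above. By (F1) it is $\Tor_*^A(\bar M,k)$ up to reindexing and a shift, so $\bar M$ has a finite free resolution over $A$. It follows that $H^0_\fm(M)$ is finitely generated, hence finite dimensional. So $M$ also has a finite free resolution over $A$, and $M^2$ is finite dimensional. Thus $C$ is graded coherent on both sides. Dualizing the resolution gives an identity of rational functions
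\begin{equation}\label{eq:dual}
H_{M^0}(t)-H_{M^1}(t)+H_{M^2}(t)=t^cH_M(t^{-1}),\tag{E5.1.1}
\end{equation}
with $c$ independent of $M$. The GK-dimension of $M$ is the order of the pole of $H_M$ at $1$. For each pole order the leading coefficients, which we call multiplicities, lie in a discrete set.

If $\GKdim M\le1$, then $M^0=0$. Otherwise $C$ has a nonzero finitely generated right ideal $P$ with $\GKdim P\le1$. Enlarging $P$ by a finite dimensional space, we may assume $H^0_\fm(C/P)=0$. Since $H^0_\fm(C)=H^1_\fm(C)=0$, the ideal $P$ is infinite dimensional and $P^1=P^2=0$. The two sides of \eqref{eq:dual} for $P$ then have opposite signs as $t\to1^-$, a contradiction. By \eqref{eq:dual}, if $\GKdim M=1$, then $M^1$ has the same multiplicity as $M$. If $\GKdim M=2$, then $M^0\ne0$.

For any finitely presented $M$, the biduality spectral sequence embeds $(M^1)^0$ in the finite dimensional module $(M^2)^2$. As $C$ has no socle, $(M^1)^0=0$. Hence $\GKdim M^1\le1$.

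Let $I_1\subseteq I_2\subseteq\cdots$ be finitely generated graded right ideals of $C$. The two-dimensional multiplicity of $C/I_n$ stabilizes, say from $n=1$. Put $M=C/I_1$ and $P_n=I_n/I_1$, so that $\GKdim P_n\le1$. The map $M^1\to P_n^1$ has finite dimensional cokernel. So the one-dimensional multiplicity of $P_n$ is bounded, and it stabilizes, say from $n=n_0$. For $n\ge n_0$ the module $I_n/I_{n_0}$ lies in the finite dimensional space $H^0_\fm(C/I_{n_0})$. So the chain stops.

Thus $C$ is noetherian on both sides. We have shown that $j(M)=2-\GKdim M$ and $\GKdim M^i\le2-i$. So $C$ is Auslander-Gorenstein and Cohen-Macaulay. These properties lift through the regular central elements $z_2$ and $z_1$, by \cite[Lemma 8.2]{ATV1} and \cite[Theorem 5.10]{Le}.
\end{proof}

\begin{theorem}\label{thm:modp}
A straight algebra $A$ is noetherian, Auslander regular and Cohen-Macaulay.
\end{theorem}

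\begin{proof}
The algebra $A$ embeds in $A_x$, and $\sigma$ acts invertibly on each finite dimensional weight space of $R$. So each generator $z$ satisfies an identity
$$\textstyle\sum_{i=0}^nc_i\,x^{n-i}zx^i=0,\qquad c_0c_n\ne0 .$$
The same is true with $y$ in place of $x$. Enlarge $D$ so that these identities hold in $A_D$, with $c_0$ and $c_n$ units. We may also assume that the minimal resolution $P_\bullet$ of $k_A$ is a complex over $A_D$, and that the first two differentials of $P_\bullet$, and of its dual, are given over $D$ by generators and defining relations of $A_D$.

Choose a maximal ideal of $D$, and a valuation ring $\mathcal O$ of $k$ that dominates the corresponding local ring. Let $\kappa$ be the residue field of $\mathcal O$. The image of $D$ in $\kappa$ is a finite field. So all the polynomials $\sum c_iT^i$ divide $T^N-1$ in $\kappa[T]$ for some $N$. Hence $x^N$ and $y^N$ are central in $A_\kappa$. The basis $x^awy^b$ shows that they form a regular sequence.

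We claim that $A_\kappa$ is regular. The reductions of $P_\bullet$ and of its dual begin with presentations of $\kappa$, so they have the correct homology in positions $0$ and $1$. The homology of each in positions $4$ and $3$ is therefore $\Hom(\kappa,A_\kappa)$ and $\Ext^1(\kappa,A_\kappa)$ on the opposite side. These vanish because of the regular sequence. Since $H_{A_\kappa}=H_A$, the homology in position $2$ vanishes too. This proves the claim, and Lemma \ref{lem:ci} applies to $A_\kappa$.

Each graded piece of $A_{\mathcal O}$ is a finite free $\mathcal O$-module. For a graded one-sided ideal $I$ of $A$, the reduction of $I\cap A_{\mathcal O}$ is an ideal of $A_\kappa$ with the same Hilbert series. So $A$ is noetherian.

In the same way, a finitely generated graded $A$-module $M$ has a degreewise free $\mathcal O$-form, whose reduction $M_\kappa$ has the same Hilbert series. By Nakayama's lemma a finite free resolution of $M_\kappa$ lifts to this form. Therefore
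$$\dim_k\Ext^i_A(M,A)_n\le\dim_\kappa\Ext^i_{A_\kappa}(M_\kappa,A_\kappa)_n$$
for all $i$ and $n$. So $\GKdim\Ext^i_A(M,A)\le4-i$, and $\Ext^i_A(M,A)=0$ for $i<4-\GKdim M$. The alternating sum of the Hilbert series of these modules is $H_M(t^{-1})$ times a power of $t$. Comparing poles at $1$ gives $j(M)=4-\GKdim M$. The Auslander condition follows from this and the bound on $\GKdim\Ext^i_A(M,A)$.
\end{proof}

\section{Proofs of the main results and questions}

We use three published results. Each of the following algebras is a noetherian, Auslander regular, Cohen-Macaulay domain:
\begin{enumerate}
\item[(i)] a double extension, generated by four elements of degree one, of a regular algebra of dimension two \cite[Theorem 0.1(a)]{ZZ2};
\item[(ii)] a regular domain of dimension four, generated by three elements of degree one, with a $\mathbb Z^2$-grading in which $A_1$ has exactly two components \cite[Theorems 0.1 and 0.2]{RZ};
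\item[(iii)] a graded Ore extension of a regular algebra of dimension three generated in degree one \cite[Lemma 1.3(a)]{RZ}.
\end{enumerate}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:structure}]
If $A_{1,0}$ and $A_{1,\mu}$ both have dimension at least two, apply Proposition \ref{prop:22} and (i). The Hilbert series is then $(1-t)^{-4}$.

Otherwise we may assume $A_{1,0}=kx$, and $\GKdim A=4$ by Proposition \ref{prop:ore}. By Lemma \ref{lem:types} and Propositions \ref{prop:four}, \ref{prop:three} and \ref{prop:two}, either $A$ is one of the algebras in (i)--(iii), or $A$ is straight. A straight algebra is a domain, and Theorem \ref{thm:modp} gives its other properties. Proposition \ref{prop:ore} then gives Theorem \ref{thm:structure}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nak}]
The graded automorphisms of $A$ form a linear algebraic group. Let $G$ be the Zariski closure of the subgroup generated by the semisimple part of the Nakayama automorphism. The given ratio of eigenvalues defines a character of $G$ of infinite order. So some one-parameter subgroup of $G$ has two different weights on $A_1$, and Theorem \ref{thm:main} applies.
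\end{proof}

In particular, the noetherian hypothesis in \cite[Theorem 0.2]{ZZ2} and the domain hypothesis in \cite[Theorem 0.1]{RZ} can be deleted. Those classifications therefore cover all regular algebras with the stated gradings.

Any counterexample to the conjecture in dimension four, generated in degree one, must have the scalars as a maximal torus of its graded automorphism group.

\begin{question}
Does Theorem \ref{thm:main} remain true if the torus is replaced by a nontrivial unipotent group of graded automorphisms?
\end{question}

\begin{question}
Does Proposition \ref{prop:links} hold in dimension five? There the vanishing of $\Ext^1$ for general pairs leaves $\Ext^2$ and $\Ext^3$ undetermined, and our argument breaks down.
\end{question}

\begin{thebibliography}{LPWZ}

\bibitem[AS]{AS} M. Artin and W. F. Schelter, \emph{Graded algebras of global dimension 3}, Adv. Math. \textbf{66} (1987), 171--216.

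\bibitem[ATV1]{ATV1} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol. I, Birkh\"auser, 1990, 33--85.

\bibitem[ATV2]{ATV2} M. Artin, J. Tate and M. Van den Bergh, \emph{Modules over regular algebras of dimension 3}, Invent. Math. \textbf{106} (1991), 335--388.

\bibitem[Bo]{Bo} D. W. Boyd, \emph{Kronecker's theorem and Lehmer's problem for polynomials in several variables}, J. Number Theory \textbf{13} (1981), 116--121.

\bibitem[GS]{GS} E. S. Golod and I. R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

\bibitem[In]{In} C. Ingalls, \emph{A classification of four-dimensional Koszul Artin-Schelter regular algebras whose Nakayama automorphism has distinct eigenvalues}, arXiv:2612.06596.

\bibitem[Le]{Le} T. Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. \textbf{34} (1992), 277--300.

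\bibitem[LPWZ]{LPWZ} D.-M. Lu, J. H. Palmieri, Q.-S. Wu and J. J. Zhang, \emph{Regular algebras of dimension 4 and their $A_\infty$-Ext-algebras}, Duke Math. J. \textbf{137} (2007), 537--584.

\bibitem[RRZ]{RRZ} M. Reyes, D. Rogalski and J. J. Zhang, \emph{Skew Calabi-Yau algebras and homological identities}, Adv. Math. \textbf{264} (2014), 308--354.

\bibitem[RZ]{RZ} D. Rogalski and J. J. Zhang, \emph{Regular algebras of dimension 4 with 3 generators}, Contemp. Math. \textbf{562} (2012), 221--241; arXiv:1101.1998.

\bibitem[St1]{St1} D. R. Stephenson, \emph{Artin-Schelter regular algebras of global dimension three}, J. Algebra \textbf{183} (1996), 55--73.

\bibitem[St2]{St2} D. R. Stephenson, \emph{Algebras associated to elliptic curves}, Trans. Amer. Math. Soc. \textbf{349} (1997), 2317--2340.

\bibitem[SZ]{SZ} D. R. Stephenson and J. J. Zhang, \emph{Growth of graded noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.

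\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra \textbf{195} (1997), 662--679.

\bibitem[ZZ1]{ZZ1} J. J. Zhang and J. Zhang, \emph{Double Ore extensions}, J. Pure Appl. Algebra \textbf{212} (2008), 2668--2690; arXiv:0712.2549.

\bibitem[ZZ2]{ZZ2} J. J. Zhang and J. Zhang, \emph{Double extension regular algebras of type (14641)}, J. Algebra \textbf{322} (2009), 373--409; arXiv:0712.2550.

\end{thebibliography}

\end{document}
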